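# When do simplified vine copulas evade the curse of dimensionality? Minimax rates and sample size requirements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simplified vine densities are known to be estimable at a two-dimensional pointwise rate, provided the estimators of their components meet certain high-level conditions. We determine the exact minimax rates, pointwise and in $L_1$, for every Hölder smoothness $p>0$, every dimension $d$, every truncation level $t$ and every vine structure. The two-dimensional rate $n^{-p/(2p+2)}$ is attained if and only if $p$ reaches an explicit threshold below one. The pointwise result needs only local conditions on the density, and the $L_1$ result does not need the structure to be known. We then let the dimension grow. For $p\ge1$, the minimax $L_1$ risk is of order $\min\{1,\sqrt{dt}\,n^{-p/(2p+2)}\}$ once $n\ge \exp(Ct)$, whereas no estimator is of any use if $n\ll \exp(ct)$. Hence, a sample size polynomial in $d$ suffices exactly when $t=O(\ln d)$.

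## 1 Introduction

A $d$-variate density of smoothness $p$ can be estimated from $n$ observations at rate $n^{-p/(2p+d)}$, and no faster [22]. Beyond a few dimensions, useful accuracy therefore requires a structural assumption. Simplified vine copulas provide a popular one. They write the density as a product of univariate densities and bivariate copula densities, arranged in $d-1$ trees [1, 3]. Often only the first $t$ trees are modeled, and the vine is called $t$-truncated [5].

Nagler and Czado [18] gave the basic theoretical argument for these models. Their Theorem 1 assumes that all components can be estimated at rate $n^{-r}$ or faster, and that the component estimators are stable under perturbations of their inputs. It concludes that the step-wise vine estimator has pointwise error $O_p(n^{-r})$. They examine these conditions for a kernel estimator with $p=2$ and identify
$$r_0=\frac{p}{2p+2}$$
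as the attainable exponent. The theorem has been adapted in [13] and remains the justification for recent methods [12]. It concerns one point, a known structure and a fixed dimension. In particular, it leaves open how the constant in $O_p(n^{-r})$ grows with $d$.

### 1.1 Optimal estimation of simplified vine densities

We answer three questions, each with upper and lower bounds.

1. *What is the best pointwise rate?* Theorem 1 gives it for all $p>0$, without logarithmic factors and without assumptions on auxiliary estimators. It equals $n^{-r_0}$ if and only if $p^{t-1}\ge(2p+1)/(2p+2)$. Pair-copula densities may be unbounded.
2. *What is the best global rate?* Theorem 2 gives the minimax $L_1$ rate for all $p>0$, also when the structure is unknown. It equals $n^{-r_0}$ if and only if $p^{t-1}\ge1/2$.
3. *How many observations are needed?* For $p\ge 1$, Theorem 3 shows that $L_1$ accuracy $\eta$ requires $\exp\{\Theta(t)\}+(dt/\eta^2)^{1+1/p}$ observations, up to constant factors. For untruncated vines, the curse of dimensionality thus disappears from the rate but persists in the sample size.

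The closest earlier results besides [18] are the following. The case $t=1$ corresponds to tree densities [17]. For these, Györfi, Kontorovich and Weiss [11] obtain the $L_1$ rate $n^{-1/4}$ when $p=1$, with constants that depend on the density. General Markov random fields are studied in [25]. Bos and Schmidt-Hieber [4] treat compositional densities, including copula models. Their bound on the squared error carries logarithmic factors and a term $n^{-2p/d}$ when the joint density has smoothness $p$. Gauss and Nagler [9] analyze error propagation in *parametric* vines of growing dimension.

It is well known that Hölder exponents below one multiply under composition [2, 14, 21], and that pointwise and integrated rates can then differ [14]. We find the form these effects take in vines. To our knowledge, the results below are new for $t\ge2$, apart from the pointwise rate given in [18].

### 1.2 Organization

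Section 2 introduces vines and the smoothness classes. Section 3 describes two estimators, and Section 4 states the results. Section 5 discusses what remains open. The proofs are in the appendices.

## 2 Simplified vine copulas and distributions

A regular vine $\mathcal V$ on $\{1,\dots,d\}$ is a sequence of trees with edge sets $E_1,\dots,E_{d-1}$. The nodes of each tree are the edges of the previous one, and two of them can be joined only if they share a node. An edge $e\in E_m$ is labeled $(j,k;D)$, with conditioned set $\{j,k\}$ and a conditioning set $D$ of size $m-1$. We put $S_e=D\cup\{j,k\}$. Two standard facts will be used [3, 16].

- **(V1)** Every pair of indices is the conditioned set of exactly one edge.
- **(V2)** If $(j,k;D)$ is an edge and $D\neq\emptyset$, there are edges $(j,l;D\setminus l)$ and $(k,l';D\setminus l')$ with $l,l'\in D$.

Choose marginal densities $f_\ell$ with distribution functions $F_\ell$, and a copula density $c_e$ for each edge. The *h-functions* of $e$ are $h_{j|k;D}(u|v)=\int_0^uc_e(s,v)\,ds$ and its counterpart with $j$ and $k$ exchanged. Define recursively
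$$F_{j|D\cup k}=h_{j|k;D}(F_{j|D}\mid F_{k|D}),\qquad \varphi_e=c_e(F_{j|D},F_{k|D}).\tag{1}$$
The vine is $t$-truncated, $1\le t\le d-1$, if $c_e\equiv1$ outside $\mathcal E=E_1\cup\dots\cup E_t$. The full model is $t=d-1$. The *simplified vine density* is
$$f=\prod_{\ell=1}^df_\ell\prod_{e\in\mathcal E}\varphi_e .$$
The $F_{j|D}$ are its conditional distribution functions, and its conditional densities satisfy [3]
$$f_{j,k|D}=\varphi_ef_{j|D}f_{k|D},\qquad f_{j|D\cup k}=\varphi_ef_{j|D}.\tag{2}$$

The next lemma is the ordering behind the matrix representation of vines [7].

**Lemma 1.** *Let $e\in E_m$ have $j$ in its conditioned set. The indices in $S_e$ can be renamed $1,\dots,m+1$, with $j=m+1$, so that the edges $e'$ with $S_{e'}\subset S_e$ are exactly*
$$(i,l_1),\ (i,l_2;l_1),\ \dots,\ (i,l_{i-1};l_1,\dots,l_{i-2}),\qquad i=2,\dots,m+1 .$$
*For each $i$, the sequence $l_1,\dots,l_{i-1}$ is an ordering of $1,\dots,i-1$ that ends with $i-1$. We call these edges column $i$.*

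*Proof.* Call the partner of $j$ in $e$ index $m$. By (V2), $m$ is a conditioned index of an edge on $S_e\setminus j$. Call its partner there $m-1$, and continue. This gives the last edge of every column. Repeated use of (V2), keeping $i$, gives the rest of column $i$. All pairs in $S_e$ now occur as conditioned sets, so there are no other edges by (V1). ∎

Every vine therefore contains the following two submodels. In both, we label the indices of an edge in $E_t$ as in Lemma 1, take uniform margins, and give all edges not mentioned the independence copula. Throughout, $\Psi(u)=u(1-u)$.

**Example 1 (chain).** Give the edge $(k+1,k;1,\dots,k-1)$ the density $1+\omega_k(u)g_k(v)$, for $k=1,\dots,t$. Here $\omega_k$ and $g_k$ are bounded by one and integrate to zero, and $\omega_k=\Psi'$ for $k<t$. By (1),
$$f(y)=\prod_{k=1}^t\{1+\omega_k(y_{k+1})g_k(v_k)\},\qquad v_1=y_1,\quad v_{k+1}=y_{k+1}+\Psi(y_{k+1})g_k(v_k).\tag{3}$$

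**Example 2 (column).** Give the edges of column $t+1$ densities $c_1,\dots,c_t$, with h-functions $h_1,\dots,h_t$. Writing $y=x_{t+1}$ and $z_m=x_{l_m}$, we get
$$f=\prod_{m=1}^tc_m(u_{m-1},z_m),\qquad u_0=y,\quad u_m=h_m(u_{m-1}|z_m).\tag{4}$$

For $p>0$, let $\underline p$ be the largest integer strictly below $p$, and put $\alpha=\min(p,1)$. The Hölder norm $|g|_p$ is the maximum of the sup-norms of all derivatives of order at most $\underline p$ and the $(p-\underline p)$-Hölder constants of those of order $\underline p$.

Fix $L>1$. Let $\mathcal F_{\mathcal V}$ be the class of $t$-truncated simplified vine densities on $(0,1)^d$ with structure $\mathcal V$ in which every marginal and pair-copula density $g$ satisfies
$$|g|_p\le L,\qquad g\ge1/L.$$
Put $\mathcal F=\bigcup_{\mathcal V}\mathcal F_{\mathcal V}$. Given iid observations $X^{(1)},\dots,X^{(n)}$, the minimax risk over a class $\mathcal G$ is
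$$R_n(\mathcal G)=\inf_{\hat f}\sup_{f\in\mathcal G}\mathrm E\|\hat f-f\|_1,$$
where $\hat f$ ranges over estimators that are probability densities. The letters $c$ and $C$ denote positive constants that may change from line to line.

## 3 Two nonparametric estimators based on simplified vines

### 3.1 A step-wise kernel estimator

The usual step-wise estimator [1, 18] smooths pseudo-observations. Their errors matter, because moving the data by $\delta$ can change a kernel estimate with bandwidth $b$ by order $\delta/b$. We leave the observations in place and move the kernel instead.

Let $B=I_1\times\dots\times I_d$ be an open box, for instance $\mathbb R^d$. Let $K$ be a bounded kernel on $[-1,1]$ with integral one and vanishing moments of orders $1,\dots,\underline p$. Put $K_b=K(\cdot/b)/b$, $b'=n^{-1/(2p+1)}$ and $b''=n^{-1/(2p+2)}$. Define $\gamma_0=1/2$ and, for $m\ge1$,
$$\gamma_m=\begin{cases}p\,\alpha^{m-1}/(2p+1),&p\ge1/2,\\[2pt] (2+p^{-1}+\dots+p^{-m})^{-1},&p<1/2.\end{cases}$$

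We estimate $F_\ell$ by the empirical distribution function and $f_\ell$ by the kernel estimator with bandwidth $b'$. For an edge $e=(j,k;D)$ and a point $y\in B_e=\prod_{\ell\in S_e}I_\ell$, we proceed as follows.

1. Split the available sample into three parts of equal size. Recursively, compute $\hat F_{j|D},\hat F_{k|D}$ from the first part and $\hat f_{j|D},\hat f_{k|D}$ from the second.

2. Let $\tau=\min\{1,\mathrm{dist}_\infty(y,B_e^c)/2\}$. For $\ell\in\{j,k\}$ and $|z-y_D|_\infty<\tau$, put
$$\hat\xi_\ell(z)=y_\ell-\tau+\int_{y_\ell-\tau}^{y_\ell+\tau}\mathbf 1\{\hat F_{\ell|D}(s|z)<\hat F_{\ell|D}(y_\ell|y_D)\}\,ds .$$
This estimates the point that has the same conditional rank given $z$ as $y_\ell$ has given $y_D$. Put $\hat w(z)=\{\tau-|(\hat\xi_j(z),\hat\xi_k(z),z)-y|_\infty\}_+$ for these $z$, and $\hat w(z)=0$ otherwise.

3. Write $\xi^{(i)}_\ell=\hat\xi_\ell(X_D^{(i)})$ and $w_i=\hat w(X_D^{(i)})$. With sums over the third part, set
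$$\hat\varphi_e(y)=\frac{\sum_iw_iK_{b''}(X_j^{(i)}-\xi_j^{(i)})K_{b''}(X_k^{(i)}-\xi_k^{(i)})}{\sum_iw_i\hat f_{j|D}(\xi_j^{(i)}|X_D^{(i)})\hat f_{k|D}(\xi_k^{(i)}|X_D^{(i)})},\tag{5}$$
$$\hat F_{j|D\cup k}(y)=\frac{\sum_iw_i\mathbf 1\{X_j^{(i)}\le\xi_j^{(i)}\}K_{b'}(X_k^{(i)}-\xi_k^{(i)})}{\sum_iw_iK_{b'}(X_k^{(i)}-\xi_k^{(i)})},\tag{6}$$
and $\hat f_{j|D\cup k}=\hat\varphi_e\hat f_{j|D}$. Do the same with $j$ and $k$ exchanged.

If $p<1/2$, we replace (6) by a direct estimate. Label the indices of $e\in E_m$ as in Lemma 1, and take the proportion of observations with $X_j\le y_j$ among those with
$$|X_s-y_s|\le n^{-\gamma_m/p^{m+1-s}},\qquad s=1,\dots,m.\tag{7}$$
Ratios with denominator zero are set to zero. The final estimator is
$$\hat f_{\rm vine}=\prod_\ell\hat f_\ell\prod_{e\in\mathcal E}\hat\varphi_e.$$
As in [10], the simplifying assumption is what allows us to pool observations with different values of $X_D$.

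### 3.2 A minimum distance estimator

Given $\varepsilon,\delta\in(0,1]$, call two members of $\mathcal F$ *close* if they have the same first $t$ trees and, in sup-norm,

- corresponding marginal and pair-copula densities differ by at most $\varepsilon$;
- corresponding h-functions differ by at most $\delta$;
- corresponding marginal distribution functions differ by at most $\delta^{1/\alpha}$.

Split $\mathcal F$ into a minimal number $N$ of cells of mutually close densities, and pick one density $g_a$ from each cell. Let $\hat f_{\rm md}$ be Yatracos' estimator [26]. This is the $g_a$ whose probabilities on the sets $\{g_{a'}>g_{a''}\}$ have the smallest maximal deviation from the empirical ones. For any finite list of candidates and any true density $f$, it satisfies [6, Chapters 6–7]
$$\mathrm E\|\hat f_{\rm md}-f\|_1\le3\min_a\|g_a-f\|_1+\sqrt{8\ln(2N^2)/n}.\tag{8}$$
The values of $\varepsilon$ and $\delta$ are given in the proofs.

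## 4 Asymptotic theory

### 4.1 Pointwise rate of convergence

Our only assumption is local, and it concerns the density alone.

**Assumption 1.** *Each $f_\ell$ is positive and locally $p$-Hölder on $I_\ell$. For each $e=(j,k;D)\in\mathcal E$, there is an open subset of $(0,1)^2$ containing $(F_{j|D},F_{k|D})(B)$ on which $c_e$ is positive, and on which $c_e$ and its two h-functions are locally $p$-Hölder.*

With smooth positive margins, this holds for $B=\mathbb R^d$ and all $p$ if the pair-copulas are Gaussian, Student, Gumbel or Frank. More generally, if the components are smooth and $f(x)>0$, it holds on every small enough box around $x$. Nothing is required near the boundary of the unit square.

**Theorem 1.** *Let $p>0$ and $1\le t<d$, let $\mathcal V$ be any vine, and put $r=\min\{r_0,\alpha\gamma_{t-1}\}$.*

*(a) Under Assumption 1, for all $x\in B$,*
$$\hat f_{\rm vine}(x)-f(x)=O_p(n^{-r}).$$
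*For $B=(0,1)^d$, this holds uniformly over $f\in\mathcal F_{\mathcal V}$.*

*(b) For all $x\in(0,1)^d$, there is $c>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{\hat f}\sup_{f\in\mathcal F_{\mathcal V}}\Pr\{|\hat f(x)-f(x)|\ge cn^{-r}\}>0,$$
*where the infimum is over all estimators.*

For $t=1$ we have $r=r_0$. For $t\ge2$,
$$r=\begin{cases}r_0,&p\ge1,\\ \min\{r_0,\ p^t/(2p+1)\},&1/2\le p<1,\\ p^t/(1+p+\dots+p^{t-2}+2p^{t-1}),&p<1/2.\end{cases}$$
The rate envisaged in [18] therefore holds for all $p\ge1$, and it is optimal. For a fixed $p<1$, however, the exponent decays geometrically in the number of trees. Lipschitz continuity is the exact requirement for a rate that is free of the dimension.

### 4.2 Integrated absolute error

**Theorem 2.** *Let $p>0$ and $1\le t<d$, let $\mathcal V$ be any vine, and put*
$$r^*=\min\Big\{r_0,\ \frac{p^t}{2p^t+1}\Big\}.$$
*There are $c,C>0$, depending on $d,p,L$, such that for all $n$,*
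$$cn^{-r^*}\le R_n(\mathcal F_{\mathcal V})\le R_n(\mathcal F)\le Cn^{-r^*}.$$
*The upper bound is attained by $\hat f_{\rm md}$.*

Not knowing the structure thus has no effect on the rate. The two losses can have different exponents. For $d=3$, $t=2$ and $p=1/2$, we get $r^*=1/6$ but $r=1/8$.

The upper bound extends to unbounded pair-copula densities. Let $\Phi$ be the standard normal distribution function. To each margin, associate $\Lambda=\ln f_\ell$ and $H=\Phi^{-1}\circ F_\ell$. To each edge, associate $\Lambda(u,v)=\ln c_e\{\Phi(u),\Phi(v)\}$ and, for both h-functions, $H(u,v)=\Phi^{-1}[h\{\Phi(u)|\Phi(v)\}]$.

**Proposition 1.** *Let $p\ge1$. Let $\mathcal G$ consist of the simplified vine densities on $\mathbb R^d$, of any structure, with the following two properties:*

- *$\mathrm E\exp(|X_\ell|/L)\le L$ for all $\ell$;*
- *for all $R\ge1$, all norms $|\Lambda|_p$, $|H|_p$, $|\partial_1H|_p$ on $[-R,R]$ or $[-R,R]^2$ are at most $LR^L$.*

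*Then $R_n(\mathcal G)=O(n^{-r_0})$.*

Every nonsingular Gaussian density belongs to $\mathcal G$ for large $L$, since its $\Lambda$ are quadratic and its $H$ are affine.

### 4.3 Growing dimension

**Theorem 3.** *Let $p>0$ and $L>1$. There are $c,C>0$, depending only on $p$ and $L$, such that the following hold for all $n$, all $1\le t<d$ and all vines $\mathcal V$.*

*(a) If $p\ge1$ and $n\ge\exp(Ct)$, then for every density $f$,*
$$\mathrm E\|\hat f_{\rm md}-f\|_1\le3\inf_{g\in\mathcal F}\|f-g\|_1+C\sqrt{dt}\;n^{-r_0}.$$

*(b) $R_n(\mathcal F_{\mathcal V})\ge c\min\{1,\sqrt{dt}\;n^{-r_0}\}$.*

*(c) For each $\eta>0$, there is $c_\eta>0$, depending only on $\eta,p,L$, such that $R_n(\mathcal F_{\mathcal V})\ge2-\eta$ whenever $n\le c_\eta\exp(ct)$.*

The $L_1$ distance between densities is at most 2, so part (c) describes complete failure. It holds although the structure and margins are known, and although all pair-copulas are smooth and, for $L$ near one, close to independence. The reason is that $t$ weak dependencies together confine one variable to an exponentially small set. The position of that set depends on a pair-copula in the first tree, which must then be known to exponential precision.

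Solving the three bounds for $n$ gives the following.

**Corollary 1.** *Let $p\ge1$, and let $n(\eta)$ be the smallest $n$ with $R_n(\mathcal F)\le\eta$. There are $c,C,\eta_0>0$, depending only on $p$ and $L$, such that for $\eta\le\eta_0$,*
$$c\max\{\exp(ct),(dt/\eta^2)^{1+1/p}\}\le n(\eta)\le C\max\{\exp(Ct),(dt/\eta^2)^{1+1/p}\}.$$
*For fixed $\eta$, it follows that $n(\eta)$ is polynomial in $d$ if and only if $t=O(\ln d)$.*

**Remark 1.** Part (a) does not require the simplifying assumption to hold. Under misspecification, $\hat f_{\rm md}$ competes with the *best* approximation in $\mathcal F$. Step-wise estimators of the usual kind target the partial vine copula instead, which in general is not the best approximation [20].

## 5 Further discussion

The simplifying assumption makes the rate of convergence independent of the dimension exactly when the pair-copulas are at least Lipschitz. For a moderate sample size to suffice in the worst case, the vine must also be truncated at logarithmic depth. This supports truncation on statistical grounds, in addition to the usual computational ones. It does not conflict with the good performance seen in [18], since Theorem 3(c) is a worst-case statement about large $t$.

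Several points remain open.

- The two exponential thresholds in Theorem 3 have different constants, and we have not determined the order of the risk between them.
- The estimator $\hat f_{\rm md}$ is not computationally practical. We do not know whether a fast algorithm attains Theorem 3(a).
- Both estimators use $p$, and $\hat f_{\rm md}$ also uses $L$.
- Theorem 1 does not cover points where $f$ vanishes. It concerns our kernel estimator, not the one in [18].

## Appendix A: Proof of Theorem 1

### Step 1: Preliminaries

Say that an estimator $\hat g$ of a function $g$ on $B$ has *rate* $\gamma$ if, for every $q\ge2$ and uniformly for $y$ in compact subsets of $B$,
$$\mathrm E\min\{1,|\hat g(y)-g(y)|\}^q=O(n^{-q\gamma}).$$
If the targets are locally bounded, a product of estimators has the smallest of their rates. The same holds for a ratio if the target of the denominator is locally bounded away from zero. All subsamples have size of order $n$, because the recursion has depth at most $t$.

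Induction in (1) and (2) gives three properties, each locally uniformly on $B$:

- the $F_{j|D}$ are Hölder continuous in all arguments;
- the $f_{j|D}$ are bounded away from zero and infinity;
- $f_{j|D}(\cdot|z)$ is $p$-Hölder, so that $F_{j|D}(\cdot|z)$ is $(p+1)$-Hölder.

It follows that the functions
$$G_1=\varphi_ef_{j|D}f_{k|D},\quad G_2=f_{j|D}f_{k|D},\quad G_3=F_{j|D\cup k}f_{k|D},\quad G_4=f_{k|D}$$
are $p$-Hölder in $(x_j,x_k)$, locally uniformly in $x_D$. All constants below depend on $f$ only through local Hölder norms and lower bounds, which are uniform over $\mathcal F_{\mathcal V}$.

We use Rosenthal's inequality [19]: for independent centered $Y_i$ and $q\ge2$,
$$\mathrm E\Big|\sum Y_i\Big|^q\le C_q\Big\{\Big(\sum \mathrm EY_i^2\Big)^{q/2}+\sum \mathrm E|Y_i|^q\Big\}.$$
Together with the usual bias bound, it shows that $\hat F_\ell$ has rate $\gamma_0$ and $\hat f_\ell$ has rate $p/(2p+1)\ge r$.

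Now fix $e=(j,k;D)\in\mathcal E$ with $|D|=m$. As induction hypothesis, suppose that $\hat F_{j|D},\hat F_{k|D}$ have rate $\gamma_m$ and that $\hat f_{j|D},\hat f_{k|D}$ have rate $r$.

### Step 2: Convergence of the kernel locations

Define $\xi_\ell(z)$ and $w(z)$ like $\hat\xi_\ell(z)$ and $\hat w(z)$, but with the true $F_{\ell|D}$. Put $u=F_{\ell|D}(y_\ell|y_D)$. Then $\xi_\ell(z)$ is the conditional $u$-quantile, clipped to $[y_\ell-\tau,y_\ell+\tau]$. For $s$ in this interval,
$$|F_{\ell|D}(s|z)-u|\ge c|s-\xi_\ell(z)|.\tag{9}$$
The indicators defining $\hat\xi_\ell$ and $\xi_\ell$ can differ at $s$ only if the errors of $\hat F_{\ell|D}$ at $(s,z)$ and at $(y_\ell,y_D)$ add up to at least the left side of (9). With $\rho=n^{-\gamma_m}$, Markov's inequality bounds the probability of this by $C\min\{1,\rho/|s-\xi_\ell(z)|\}^{2q}$. Minkowski's integral inequality gives
$$\big\{\mathrm E|\hat\xi_\ell(z)-\xi_\ell(z)|^q\big\}^{1/q}\le C\int\min\{1,\rho^2/s^2\}\,ds\le C\rho.\tag{10}$$

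### Step 3: The sums in (5) and (6)

Divide the four sums by the size of the third part. We show that they estimate $\mu(G_1),\dots,\mu(G_4)$, in this order, where
$$\mu(G)=\mathrm E\big[w(X_D)\,G\{\xi_j(X_D),\xi_k(X_D),X_D\}\big].$$

We first replace the $i$th term of each sum by $w_iG(\xi_j^{(i)},\xi_k^{(i)},X_D^{(i)})$.

For the three sums with kernels, condition on the first part and on all $X_D^{(i)}$. The terms are then independent. A term with $s\in\{1,2\}$ kernel factors has bandwidth $b=n^{-1/(2p+s)}$. By (2) and Step 1, its conditional mean is the replacement plus $O(b^p)$, and its $q$th absolute moment is $O(b^{-s(q-1)})$. Rosenthal's inequality bounds the replacement error in $L_q$ by
$$O\{b^p+(nb^s)^{-1/2}\}=O(n^{-p/(2p+s)}).$$

In the denominator of (5), the evaluation points lie in a fixed compact set and are independent of $\hat f_{j|D}$ and $\hat f_{k|D}$. The probability that any of the estimation errors exceeds one is $O(n^{1-q'r})$ for every $q'$. Outside this event, Minkowski's inequality bounds the replacement error by $O(n^{-r})$.

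Next, we replace the estimated locations by $\xi_\ell(X_D^{(i)})$, also inside the weights. The weighted functions $G$ are $\alpha$-Hölder in the locations, so this costs $O(n^{-\alpha\gamma_m})$ by (10). What remains is an average of bounded iid variables, which is within $O(n^{-1/2})$ of $\mu(G)$.

If $w(z)>0$, neither quantile is clipped. Then $F_{\ell|D}\{\xi_\ell(z)|z\}=F_{\ell|D}(y_\ell|y_D)$ for $\ell=j,k$, and (1) yields
$$\mu(G_1)=\varphi_e(y)\mu(G_2),\qquad\mu(G_3)=F_{j|D\cup k}(y)\mu(G_4).$$
By (9) with $s=y_\ell$, we have $w\ge\tau/2$ on a neighborhood of $y_D$ of fixed size. Hence $\mu(G_2)$ and $\mu(G_4)$ are bounded away from zero.

Since $\alpha\gamma_m\ge r$, both $\hat\varphi_e$ and $\hat f_{j|D\cup k}$ have rate $r$. The estimator (6) has rate $\min\{p/(2p+1),\alpha\gamma_m\}$, which equals $\gamma_{m+1}$ if $p\ge1/2$.

### Step 4: The direct estimate for $p<1/2$

Let $e\in E_m$. The box (7) has probability $\pi\ge cn^{-(1-2\gamma_m)}$. By Lemma 2 below, the conditional distribution function varies by $O(n^{-\gamma_m})$ on this box. Divide the two counts by $\pi$ times the subsample size. By Rosenthal's inequality, each then deviates from its mean by $O\{(n\pi)^{-1/2}\}=O(n^{-\gamma_m})$ in $L_q$. Their ratio therefore has rate $\gamma_m$.

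This completes the induction for all $p$. Every factor of $\hat f_{\rm vine}$ has rate $r$, which proves (a).

### Step 5: Lower bound

We use Le Cam's two-point bound, Lemma 4(a). Let $\psi$ be smooth, odd, bounded by one and supported on $[-1,1]$, with $\psi(s)=s$ on $[-1/2,1/2]$. Put $\chi=\psi(\cdot+1/2)$. The constant $a>0$ is small enough for all densities below to lie in $\mathcal F_{\mathcal V}$.

First compare the uniform density with
$$1+ab^p\chi\{(y_j-x_j)/b\}\,\chi\{(y_k-x_k)/b\},$$
where $(j,k)\in E_1$ and $b=n^{-1/(2p+2)}$. The Kullback–Leibler divergence is $O(1/n)$, and the values at $x$ differ by $an^{-r_0}/4$. This settles the cases $p\ge1$ and $t=1$.

Now let $p<1$ and $t\ge2$. Define $b_1,\dots,b_{t+1}$ by $b_t=n^{-\gamma_{t-1}}$ and $b_{k+1}=b_k^p$. For $\theta\in\{0,1\}$, let $f_\theta$ be the chain (3) with
$$g_1(v)=\theta ab_2\chi\Big(\frac{v-x_1}{b_1}\Big),\qquad g_k(v)=ab_{k+1}\psi\Big(\frac{v-x_k}{b_k}\Big)\ \ (k\ge2),\qquad\omega_t(u)=\chi\Big(\frac{u-x_{t+1}}{b_t}\Big).$$

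At $y=x$ we have $f_0(x)=1$. For $\theta=1$, all arguments of $\psi$ lie in $[0,1/4]$. By induction, $g_k(v_k)=\lambda_kb_{k+1}$ with constants $\lambda_k>0$. Hence
$$f_1(x)=1+\lambda_tb_t^p/2+O(b_t).$$
The two values differ by at least $cb_t^p=cn^{-p\gamma_{t-1}}$.

The $k$th factors of $f_0$ and $f_1$ can differ only if $g_s(v_s)$ differs between the two models for every $s\le k$. Since $|v_s-y_s|\le b_s/4$, this forces $|y_s-x_s|\le2b_s$ for all $s\le k$. The last factor also requires $|y_{t+1}-x_{t+1}|\le2b_t$. All factors are bounded away from zero and infinity, so
$$\mathrm{KL}(f_1,f_0)\le C\|f_1-f_0\|_2^2\le C\sum_{k=1}^{t-1}b_1\cdots b_k\,b_{k+1}^2+Cb_1\cdots b_{t-1}b_t^2b_{t+1}^2 .$$
The final term is smaller than the term $k=t-1$. Consecutive terms of the sum have ratio $b_{k+1}^{2p-1}$. The largest term is therefore the first if $p\ge1/2$ and the last if $p<1/2$. In both cases it equals $b_t^{1/\gamma_{t-1}}=1/n$. This proves (b). ∎

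## Appendix B: Lemmas

**Lemma 2.** *Let $p<1$, let Assumption 1 hold, and use the labels of Lemma 1. For an edge $(i,l;D)$ in column $i$ and $s\le i$, the function $F_{i|D\cup l}$ is locally Hölder in $x_s$ with exponent $p^{i-s}$. The function $F_{l|D\cup i}$ is so with exponent $p^{i+1-s}$.*

*Proof.* We use induction over the trees. The input $F_{i|D}$ is a margin or the first output of an earlier edge in column $i$, so it has exponent $p^{i-s}$.

We claim that the input $F_{l|D}$, which does not involve $x_i$, has exponent $p^{i-1-s}$ for $s<i$. This is clear for a margin. Otherwise $F_{l|D}$ comes from column $i'=\max(D\cup l)$. If $l=i'$, its exponent is $p^{i'-s}$ with $i'\le i-1$. If $l\ne i'$, its exponent is $p^{i'+1-s}$. In that case $i'\in D$, and $i'\le i-2$ because $i-1$ comes last in column $i$. This proves the claim.

An h-function is locally Lipschitz in its first argument and $p$-Hölder in its second. Both assertions now follow from (1). ∎

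Let $\mathsf H(\delta,\mathcal A)$ be the logarithm of the smallest number of sets of sup-norm diameter at most $\delta$ that cover $\mathcal A$. For functions on $[0,1]^s$, it is classical [15; 24, Theorem 2.7.1] that
$$\mathsf H(\delta,\{|g|_p\le M\})\le C(M/\delta)^{s/p}\qquad\text{for all }\delta>0.\tag{11}$$
The h-functions form a smaller class than the pair-copula densities. Put $\beta=1/p$ for $p<1$ and $\beta=1/p+1/(p+1)$ for $p\ge1$. In both cases $\beta<2/p$.

**Lemma 3.** *The functions $H$ on $[0,1]^2$ with $|H|_p\le M$ and $|\partial_1H|_p\le M$ have entropy at most $C(M/\delta)^\beta$.*

*Proof.* By scaling, take $M=1$ and $\delta<2$.

Let $p\ge1$. Divide $[0,1]$ into $\lceil\delta^{-1/(p+1)}\rceil$ equal intervals, and place $\underline p+2$ equidistant nodes $u_i$ in each. The function $H(\cdot,v)$ is $(p+1)$-Hölder, so piecewise Lagrange interpolation reproduces it within $C\delta$. Knowing every $H(u_i,\cdot)$ within $\delta$ therefore determines $H$ within $C\delta$. By (11), each node costs entropy $C\delta^{-1/p}$.

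Let $p<1$. For a dyadic interval $I$ of length $2^{-l}$, put $a_I(v)=\int_I\partial_1H(s,v)\,ds$. Then $|a_I|_p\le2^{-l}$. The difference $H(u,v)-H(0,v)$ is a sum of such terms, with at most one from each level $l$. So $H$ is determined within $C\delta$ if we know $H(0,\cdot)$ within $\delta$ and each $a_I$ within $\delta2^{-l(1-p)/2}$. By (11), the total entropy is at most
$$C\delta^{-1/p}+C\sum_{l\ge0}2^l\big(2^{-l(1+p)/2}/\delta\big)^{1/p}\le C\delta^{-1/p}.\qquad∎$$

The following two bounds are standard [23, Chapter 2]. Part (b) combines Fano's lemma with the Varshamov–Gilbert bound.

**Lemma 4.** *(a) If $n\,\mathrm{KL}(f_1,f_0)\le C$, every test between $f_0$ and $f_1$ has an error probability of at least $\exp(-C)/4$.*

*(b) Let $f_\theta$, $\theta\in\{0,1\}^M$, $M\ge32$, be densities on the unit cube with $n\,\mathrm{KL}(f_\theta,1)\le M/50$. Suppose that $\|f_\theta-f_{\theta'}\|_1\ge\sigma$ whenever $\theta$ and $\theta'$ differ in at least $M/8$ places. Then the minimax risk over this family is at least $\sigma/4$.*

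## Appendix C: Proofs of Theorems 2 and 3

Constants depend only on $p$ and $L$, except in Steps 2 and 6, where they may also depend on $d$.

### Step 1: Counting and error propagation

By Cayley's formula, there are at most $d^{dt}$ choices for the first $t$ trees. We apply (11) to the densities and marginal distribution functions, and Lemma 3 to the h-functions. The marginal distribution functions are $(p+1)$-Hölder and $1/\{\alpha(p+1)\}\le\beta$. The number of cells in Section 3.2 therefore satisfies
$$\ln N\le Cdt\,(\varepsilon^{-2/p}+\delta^{-\beta}+\ln d).\tag{12}$$

Let $f$ and $\tilde f$ be close. Let $\Delta_m$ be the largest sup-distance between $F_{j|D}$ and $\tilde F_{j|D}$ with $|D|=m$. Then $\Delta_0\le\delta^{1/\alpha}$, and (1) gives $\Delta_m\le\delta+C\Delta_{m-1}^\alpha$. For a constant $A>1$, induction yields
$$\Delta_m\le A^m\delta^{\alpha^{m-1}},\qquad|\varphi_e-\tilde\varphi_e|\le\varepsilon+C\Delta_{m-1}^\alpha\quad(e\in E_m).\tag{13}$$

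### Step 2: Upper bound in Theorem 2

Take $\varepsilon=n^{-r^*}$ and $\delta=\varepsilon^{\alpha^{1-t}}$. By (13), close densities differ by at most $C\varepsilon$ uniformly. By (12), $\ln N\le C\varepsilon^{-\nu}$ with $\nu=\max(2/p,p^{-t})$. Since $r^*=1/(2+\nu)$, inequality (8) gives the claim.

### Step 3: Proof of Theorem 3(a)

Take $\varepsilon=n^{-r_0}$ and $\delta=\varepsilon/(tA^t)$. We may assume $d\le\varepsilon^{-2}$, since the bound is trivial otherwise. Because $\beta<2/p$, we have $\delta^{-\beta}\le\varepsilon^{-2/p}$ for $n\ge\exp(Ct)$. The last term of (8) is then at most $C\sqrt{dt}\,\varepsilon$.

It remains to show that close densities satisfy $\|f-\tilde f\|_1\le C\sqrt{dt}\,\varepsilon$. By Pinsker's inequality, it is enough to prove $\mathrm{KL}(f,\tilde f)\le Cdt\,\varepsilon^2$.

By (13), $\Delta_m\le\varepsilon/t$ for $m<t$. Corresponding factors $\varphi,\tilde\varphi$ of the two densities lie in $[1/L,L]$ and differ by at most $C\varepsilon$. Therefore
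$$\ln(\varphi/\tilde\varphi)\le1-\tilde\varphi/\varphi+C\varepsilon^2.$$
For a marginal factor, $1-\tilde\varphi/\varphi$ has mean zero under $f$.

For an edge, $\tilde\varphi_e$ integrates to one against $\tilde f_{j|D}$ and against $\tilde f_{k|D}$, because copulas have uniform margins. Together with (2), this gives
$$\mathrm E_f\Big(\frac{\tilde\varphi_e}{\varphi_e}-1\,\Big|\,X_D\Big)=\iint\tilde\varphi_e\,(f_{j|D}-\tilde f_{j|D})(f_{k|D}-\tilde f_{k|D})\,dx_j\,dx_k .\tag{14}$$
As a function of $x_j$, the factor $\tilde\varphi_e$ has total variation at most $C$, since $\tilde c_e$ is Lipschitz and $\tilde F_{j|D}$ is monotone. Integration by parts bounds the inner integral by $C\varepsilon/t$.

The density $f_{k|D}$ is a product of at most $t$ factors, so $|\ln(\tilde f_{k|D}/f_{k|D})|\le Ct\varepsilon$. Consequently,
$$\int|f_{k|D}-\tilde f_{k|D}|\,dx_k=2\int(f_{k|D}-\tilde f_{k|D})_+\,dx_k\le Ct\varepsilon.$$
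Thus (14) is at most $C\varepsilon^2$ in absolute value. Summing over the at most $2dt$ factors proves the claim.

### Step 4: Proof of Theorem 3(c)

In this step and the next, $\psi$ is smooth, bounded by one, supported on $[0,1]$, nonzero almost everywhere on $[0,1]$, and has integral zero. The constant $a>0$ is small.

Fix $\eta\in(0,1)$, and divide $[0,1]$ into $J=\lceil n/\eta\rceil$ equal cells. For $\theta\in[0,1]^J$, put
$$g_\theta(z)=aJ^{-p}\sum_{i=0}^{J-1}\theta_i\psi(Jz-i).$$
In Example 2, take
$$c_1(u,v)=1+\Psi'(u)g_\theta(v),\qquad c_m(u,v)=1+a\cos2\pi(u-v)\quad(m\ge2).$$
The resulting density $f_\theta$ lies in $\mathcal F_{\mathcal V}$. Its first h-function gives $u_1=y+\Psi(y)g_\theta(z_1)$.

Write $z'=(z_2,\dots,z_t)$, and let $Q(u_1|z')$ be the product of the factors $m\ge2$ in (4). It does not depend on $\theta$, and it is a density in $u_1$, being the derivative of $u_1\mapsto u_t$. Under $f_\theta$, the pair $(u_1,z')$ has density $Q$. Integrating out $z_t,\dots,z_2$ in turn gives
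$$\iint\sqrt Q=\lambda^{t-1},\qquad\lambda=\int_0^1\sqrt{1+a\cos2\pi z}\,dz<1.$$
Put $M=\eta^2\lambda^{-2(t-1)}$ and $A_\theta=\{x:Q(u_1|z')\ge M\}$. Then $f_\theta$ gives mass at most $\sqrt M\lambda^{t-1}=\eta$ to the complement of $A_\theta$.

Let $G$ be the set of points $x$ for which the cell $i$ of $z_1$ contains none of the $n$ observed values of that variable, and $\Psi(y)|\psi(Jz_1-i)|\ge\tau$. Both $y$ and $z_1$ have uniform margins. We can therefore choose $\tau>0$, depending only on $\eta$, such that $f_\theta$ gives mass at least $1-2\eta$ to $G$.

Now let $\theta$ be uniform on $[0,1]^J$. The likelihood does not involve $\theta_i$ for empty cells, so these coordinates remain uniform given the data. For fixed $x\in G$, the value $u_1$ is then uniform on an interval of length at least $a\tau J^{-p}$. The set $\{u:Q(u|z')\ge M\}$ has length at most $1/M$. Hence
$$\Pr(x\in A_\theta\mid\text{data})\le J^p/(a\tau M).$$
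This is at most $\eta$ if $n\le c_\eta\lambda^{-2t/p}$. For any estimator $\hat f$, Fubini's theorem then gives
$$\mathrm E\|\hat f-f_\theta\|_1\ge2\,\mathrm E\int_{G\cap A_\theta}(f_\theta-\hat f)\ge2(1-3\eta-\eta).$$
Replacing $\eta$ by $\eta/8$ completes the proof.

### Step 5: Proof of Theorem 3(b)

Note that $dt/2\le|\mathcal E|\le dt$. Put
$$J=\lceil6n^{1/(2p+2)}\rceil,\qquad\varepsilon=a\min\{J^{-p},|\mathcal E|^{-1/2},t^{-3/2}\},\qquad\sigma=|\mathcal E|^{1/2}\varepsilon\le a.$$
Take uniform margins and, for $e\in\mathcal E$, the densities $c_e=1+g_e$ with
$$g_e(u,v)=\varepsilon\sum_{i,i'=0}^{J-1}\theta_{e,i,i'}\psi(Ju-i)\psi(Jv-i'),\qquad\theta\in\{0,1\}^{|\mathcal E|J^2}.$$
Then $f_\theta\in\mathcal F_{\mathcal V}$. By (2), the arguments of $c_e$ have joint density $c_e$. So
$$n\,\mathrm{KL}(f_\theta,1)=n\sum_e\int c_e\ln c_e\le n|\mathcal E|\varepsilon^2\le a^2|\mathcal E|J^2,$$
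as required by Lemma 4(b).

For the separation, we linearize $\ln f_\theta$. All norms refer to Lebesgue measure on the cube. Each h-function satisfies $|h(u|v)-u|\le\varepsilon/J$, so $|F_{j|D}-x_j|\le t\varepsilon/J$. Since $g_e$ is $C\varepsilon J$-Lipschitz,
$$\varphi_e=1+g_e(x_j,x_k)+O(t\varepsilon^2).$$

Apply Lemma 1 to the edge of the last tree. The product of the factors in column $i$ is the conditional density of $x_i$ given $x_1,\dots,x_{i-1}$. At most $t$ of these factors are nontrivial, and $t\varepsilon\le a$. The product therefore equals $1+S_i+\rho_i$, where $S_i$ is the sum of the $g_e(x_j,x_k)$ over the column and $|\rho_i|\le Ct^2\varepsilon^2$.

Each $\rho_i$ depends only on $x_1,\dots,x_i$ and integrates to zero in $x_i$, so the $\rho_i$ are orthogonal. The $g_e(x_j,x_k)$ are orthogonal by (V1). With $S=\sum_iS_i$, we obtain
$$\|S\|_2^2=\sum_i\|S_i\|_2^2\le\sigma^2,\qquad\Big\|\sum_i\rho_i\Big\|_2^2=\sum_i\|\rho_i\|_2^2\le Cdt^4\varepsilon^4\le Ca^2\sigma^2.$$
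Since $|\ln(1+s)-s|\le s^2$ for $|s|\le1/2$, it follows that $\|\ln f_\theta-S\|_1\le Ca\sigma$.

Let $T$ clip its argument to $[-1,1]$. Then $|T(s)-s|\le s^2$, so also $\|T(\ln f_\theta)-S\|_1\le Ca\sigma$. The map $T\circ\ln$ is $3$-Lipschitz. If $S'$ corresponds to $\theta'$, we get
$$3\|f_\theta-f_{\theta'}\|_1\ge\|S-S'\|_1-Ca\sigma.\tag{15}$$

Suppose that $\theta$ and $\theta'$ differ in at least an eighth of their coordinates. Then $\|S-S'\|_2^2\ge\|\psi\|_2^4\sigma^2/8$.

In the expansion of $\int(S-S')^4$, a quadruple of edges contributes only if no index occurs in exactly one of its four conditioned sets. Such a quadruple involves at most four indices, and two of its edges cover them all. There are thus at most $6\cdot|\mathcal E|^2\cdot6^2$ contributing quadruples, and $\|S-S'\|_4^4\le216\sigma^4$. By Hölder's inequality,
$$\|S-S'\|_1\ge\|S-S'\|_2^3/\|S-S'\|_4^2\ge c\sigma,$$
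with $c$ independent of $a$. For small $a$, (15) and Lemma 4(b) give $R_n(\mathcal F_{\mathcal V})\ge c\sigma$.

This is the claim unless $t^{-3/2}<J^{-p}$, in which case $n<t^{3/(2r_0)}$. If $t$ exceeds a constant $t_0$, part (c) then gives $R_n(\mathcal F_{\mathcal V})\ge1$. If $t\le t_0$, the entry $t^{-3/2}$ in $\varepsilon$ only affects the constant.

### Step 6: Lower bound in Theorem 2

Theorem 3(b) gives the bound $cn^{-r_0}$. It remains to prove the bound $cn^{-p^t/(2p^t+1)}$ for $p<1$ and $t\ge2$. Since $R_n$ is nonincreasing, we may take $n$ large.

Put $J_1=\lceil C_1n^{1/(2p^t+1)}\rceil$ and $J_{k+1}=\lceil J_k^p\rceil$. In the chain (3), take $\omega_t=\Psi'$ and
$$g_k(v)=aJ_k^{-p}\sin(2\pi J_kv),$$
except that $g_1$ is multiplied by $\theta_i\in\{0,1\}$ on the $i$th of its $J_1$ periods. For small $a\le 1/2$, the resulting $f_\theta$ lie in $\mathcal F_{\mathcal V}$. Uniformly on the cube,
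$$f_\theta(y)=1+\Psi'(y_{t+1})g_t(v_t)+O(J_t^{-1}).\tag{16}$$
Hence $n\,\mathrm{KL}(f_\theta,1)\le CnJ_1^{-2p^t}\le J_1/50$ if $C_1$ is large.

Let $\theta$ and $\theta'$ differ in at least $J_1/8$ places. Let $d_k$ be the difference of $g_k(v_k)$ between the two models. Then $\|d_1\|_1\ge cJ_1^{-p}$.

For $k\ge2$, the two values of $v_k$ differ by $\Psi(y_k)d_{k-1}$, which is at most $1/(2J_k)$ in absolute value. Their midpoint is $\bar v=y_k+\Psi(y_k)\bar g$, where $|\bar g|\le1/2$. Neither $\bar g$ nor $d_{k-1}$ depends on $y_k$. The formula for a difference of sines gives
$$|d_k|\ge4aJ_k^{1-p}\,|d_{k-1}|\,\Psi(y_k)\,|\cos(2\pi J_k\bar v)|.$$
The map $y_k\mapsto\bar v$ is a bijection of $[0,1]$ with derivative in $[1/2,3/2]$. Moreover, $\Psi(y_k)\ge7/64$ when $\bar v\in[1/4,3/4]$. The product of the last two factors therefore has integral at least $c$ over $y_k$.

It follows that $\|d_k\|_1\ge cJ_k^{1-p}\|d_{k-1}\|_1$. As $J_k\ge J_{k-1}^p$, induction gives $\|d_t\|_1\ge cJ_t^{-p}$. By (16),
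$$\|f_\theta-f_{\theta'}\|_1\ge cJ_t^{-p}-O(J_t^{-1})\ge cJ_1^{-p^t}.$$
Lemma 4(b) completes the proof. ∎

## Appendix D: Proof of Proposition 1

Put $\varepsilon=n^{-r_0}$, $R=1+\lceil L\ln n\rceil$, $\kappa=Ld+2p+2$ and $\delta=\varepsilon R^{-\kappa}$. Call two members of $\mathcal G$ close if they have the same structure and

- corresponding $\Lambda$ differ by at most $\varepsilon k^\kappa$ on $[-k,k]^s$, for $k=1,\dots,R$;
- corresponding $H$ differ by at most $\delta$ on $[-R,R]^s$.

Here $s\in\{1,2\}$ is the number of arguments. After rescaling $[-k,k]^s$ to the unit cube, the Hölder norms are at most $Ck^{L+p+1}$. By (11) and Lemma 3, $\mathcal G$ splits into $N$ cells of mutually close densities with
$$\ln N\le C\sum_{s=1}^2\sum_{k\ge1}\big(k^{L+p+1-\kappa}/\varepsilon\big)^{s/p}+C\big(R^{L+p+1}/\delta\big)^\beta\le C\varepsilon^{-2/p}.$$
The last inequality uses $\beta<2/p$.

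Let $f$ and $\tilde f$ be close, and let $X\sim f$. Let $Y$ be the maximum of all $|X_\ell|$ and of all $|\Phi^{-1}(F_{j|D})|$ in the vine, evaluated at $X$. The variables $\Phi^{-1}(F_{j|D})$ are standard normal. So $\Pr(Y>R-1)\le C/n$ and $\mathrm E(Y+1)^\kappa\le C$.

Suppose that $Y\le R-1$ and that $n$ is large. By induction over the trees, $\Phi^{-1}(F_{j|D})$ and $\Phi^{-1}(\tilde F_{j|D})$ differ by at most $(CR^L)^{|D|}\delta\le1$, so both stay in $[-R,R]$. Therefore
$$|\ln f(X)-\ln\tilde f(X)|\le C\varepsilon(Y+1)^\kappa+(CR^L)^d\delta\le C\varepsilon(Y+1)^\kappa .$$
Consequently,
$$\|f-\tilde f\|_1=2\,\mathrm E\{1-\tilde f(X)/f(X)\}_+\le C\varepsilon.$$
Applying (8) to one representative of each cell proves the claim. ∎
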